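\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
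\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\att}{\mathrm{att}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Broken Line Decompositions for Quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of every quiver Grassmannian of a rigid representation of an acyclic quiver has a semiorthogonal decomposition labeled by the broken lines which compute the corresponding cluster monomial.
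The components are tensor products of quasi-BPS categories of the quiver.
For a general representation of an arbitrary dimension vector, the same construction lifts the expansion of its cluster character into theta functions.
We deduce that rigid quiver Grassmannians have full exceptional collections for all Dynkin and extended Dynkin quivers and in large families of wild cases.
In rank two, we obtain a geometric interpretation of the numbers of compatible pairs in every maximal Dyck path.
\end{abstract}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}

\noindent
The subrepresentations of dimension vector $e$ of a quiver representation $M$ form a projective variety $\Gr_e(M)$, the quiver Grassmannian.
When the quiver is acyclic and $M$ is rigid, these varieties are smooth \cite{cr} and their Euler characteristics are the coefficients of a cluster monomial \cite{cc,ck}.
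These coefficients also have positive combinatorial formulas, by compatible pairs in rank two \cite{llz} and by broken lines in any rank \cite{ghkk}.
One would like to see such formulas in the geometry of $\Gr_e(M)$.

The strongest expectation is that every rigid quiver Grassmannian has a decomposition into affine cells, see \cite{cefr,ci}.
Rupel and Weist \cite{rw} proved this for generalized Kronecker quivers and labeled the cells by compatible pairs.
Cerulli Irelli, Esposito, Franzen and Reineke \cite{cefr} proved it for Dynkin and extended Dynkin quivers.
For arbitrary acyclic quivers, rigid quiver Grassmannians are known to have algebraic cohomology \cite{cefr} and to be rational \cite{fra}.
A relation with broken lines at the level of Hall algebras was studied by Cheung \cite{che}, building on \cite{bri}.

In this paper, we decompose the derived category of $\Gr_e(M)$.
This does not settle the conjecture on affine cells.
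On the other hand, it works for every rigid representation of every acyclic quiver, and it accounts for each term of the broken line formula.
It also extends to general representations which are not rigid, where cell decompositions need not exist.

The first step is to write $\Gr_e(M)$ as the critical locus of a potential on a moduli space of framed representations.
We then move the stability parameter in the direction of the canonical class, as Kawamata \cite{kaw} does for toric varieties.
At each wall the derived category splits into pieces attached to smaller dimension vectors, and we continue with each piece in the direction of its own canonical class.
The paths traced out in this way are broken lines.
The numerical version of this process is the attractor flow of Donaldson--Thomas theory, see \cite{ab}.

The second step is to understand what is left when a path escapes to infinity.
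In general a residual category remains.
We show by mutation of quivers with potentials that, for rigid $M$, it vanishes unless the dimension vector has dropped to zero.

We now describe the contents in more detail.
Section~\ref{sec:framed} fixes notation for framed quivers.
In Section~\ref{sec:wall}, we prove the wall-crossing formula, Theorem~\ref{thm:wall}.
Its shape, and the quasi-BPS categories $\bS^\theta_x(s)$ which occur in it, are due to P\u{a}durariu and Toda \cite{pt1,pt2}, who treat framed symmetric quivers using the windows of \cite{svdb,hls}; for Grassmannian flips see \cite{toda}.
We need the formula at a generic wall of an arbitrary acyclic quiver, so we give a direct proof.
Iterating it attaches to each broken line $\ell$ a tensor product $\bS_\ell$ of quasi-BPS categories.
These are smooth and proper, and for primitive $x$ a nonzero $\bS^\theta_x(s)$ is the derived category of the moduli space of stable representations of dimension vector $x$.

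Section~\ref{sec:QG} applies this to quiver Grassmannians.
Our main result is the following, see Theorems~\ref{thm:general} and~\ref{thm:rigid}.
Broken lines and their terminal vectors $t(\ell)$ are introduced in Definition~\ref{def:line}.

\begin{thm}
Let $M$ be a general representation of some dimension vector of an acyclic quiver.
There are smooth and proper categories $\cA_x(M)$, with $\cA_0(M)=D^b(\mathrm{pt})$, and for every $e$ a semiorthogonal decomposition
\[D^b\big(\Gr_e(M)\big)=\big\langle\,\bS_\ell\otimes\cA_{t(\ell)}(M)\ :\ \ell\text{ a broken line of type }e\,\big\rangle.\]
If $M$ is rigid, then $\cA_x(M)=0$ for all $x\neq0$, and hence
\[D^b\big(\Gr_e(M)\big)=\big\langle\,\bS_\ell\ :\ \ell\text{ a broken line of type $e$ with }t(\ell)=0\,\big\rangle.\]
\end{thm}

The categorical counterpart of a cell decomposition is a full exceptional collection.
Theorem~1 reduces its existence to a question about quasi-BPS categories in which $M$ no longer appears.
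We do not answer this question in general, but we obtain the following in Theorem~\ref{thm:fec}.

\begin{thm}
Let $M$ be rigid of dimension vector $d$.
Then $D^b(\Gr_e(M))$ has a full exceptional collection in each of the following cases:
\begin{enumerate}
\item the vertices with $e_i\geq2$ span a disjoint union of Dynkin and extended Dynkin quivers;
\item $M$ is a preprojective representation of the quiver with $n$ arrows $2\to1$, and $ne_2<d_1$.
\end{enumerate}
\end{thm}

In Section~\ref{sec:comb}, we pass to Euler characteristics.
Theorem~\ref{thm:theta} and Corollary~\ref{cor:pairs} can be summarized as follows.

\begin{thm}
For general $M$, the Euler characteristics of the components with $t(\ell)=0$ add up to the coefficients of a theta function, and the numbers $\chi(\cA_x(M))$ are the coefficients in the expansion of the cluster character of $M$ into theta functions.
For a generalized Kronecker quiver and any dimension vector $(d_1,d_2)$, the former count compatible pairs in the maximal Dyck path of size $d_1\times d_2$.
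\end{thm}

\section{Framed Quivers}
\label{sec:framed}

\noindent
We work over $\CC$.
Categories are idempotent complete pretriangulated dg categories, and functors are derived.
For a smooth quotient stack $\fX$, write $D(\fX)$ for its bounded derived category of coherent sheaves.
We do not record the order of the components of a semiorthogonal decomposition.
For a smooth and proper category $\cC$, let $\chi(\cC)$ be the Euler characteristic of its Hochschild homology.
This is additive on semiorthogonal decompositions and multiplicative on tensor products, and $\chi(D(X))=\chi(X)$ for smooth projective $X$.

Let $Q$ be a finite acyclic quiver with Euler form $\langle x,y\rangle=\sum_ix_iy_i-\sum_\alpha x_{s(\alpha)}y_{t(\alpha)}$.
Let $B_{ij}$ be the number of arrows $j\to i$ minus the number of arrows $i\to j$, so that $Be\cdot x=\langle x,e\rangle-\langle e,x\rangle$.

\begin{definition}
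For $a,b\in\NN^{Q_0}$, the \emph{framed quiver} $\widetilde Q$ is obtained from $Q$ by adding a vertex $\infty$, together with $a_i$ arrows $i\to\infty$ and $b_i$ arrows $\infty\to i$ for each $i\in Q_0$.
A \emph{framed representation} of dimension vector $e\in\NN^{Q_0}$ is a representation $F$ of $\widetilde Q$ with $F_\infty=\CC$ and $\dim F_i=e_i$.
We set
\[g=b-a,\qquad m(e)=g+Be.\]
\end{definition}

A representation $F$ of a quiver is \emph{semistable} for a real weight $\theta$ if $\theta\cdot\udim F=0$ and $\theta\cdot\udim G\leq0$ for all $G\subset F$.
It is \emph{stable} if the inequality is strict for $0\neq G\neq F$.
For framed representations of dimension vector $e$, we extend $\theta\in\RR^{Q_0}$ by $\theta_\infty=-\theta\cdot e$.
Let $\fX^\theta_e$ be the stack quotient of the variety of semistable framed representations by $\prod_{i\in Q_0}\GL_{e_i}$.
Let $\fM^\theta_x$ be the stack of semistable representations of $Q$ of dimension vector $x$.
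These stacks are smooth, and their closed points are the polystable representations \cite{king}.

The hyperplanes $x^\perp$ with $0<x\leq e$ cut $\RR^{Q_0}$ into open \emph{$e$-chambers}.
For $\theta$ in an $e$-chamber, $\fX^\theta_e$ is a smooth quasi-projective variety $X^\theta_e$ which parametrizes stable representations.
It is projective if $\widetilde Q$ is acyclic.

\begin{definition}
For a representation $F$ of any quiver, define a weight $\kappa_F$ by
\[(\kappa_F)_i=\sum_{t(\alpha)=i}\dim F_{s(\alpha)}-\sum_{s(\alpha)=i}\dim F_{t(\alpha)}.\]
We call $F$ \emph{attracting} if it is $\kappa_F$-semistable and is stable for some weight.
\end{definition}

For a framed representation of dimension vector $e$, the weight $\kappa_F$ is the extension of $m(e)$.
An $e$-chamber whose closure contains $m(e)$ will be called an \emph{attractor chamber}.
For $\theta$ in such a chamber, all points of $X^\theta_e$ are attracting.

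\begin{lemma}
\label{le:source}
An attracting representation whose support has a source is one-dimensional.
\end{lemma}
\begin{proof}
Let $i$ be the source.
The simple $S_i$ is a quotient of $F$, so $(\kappa_F)_i\geq0$.
Hence $i$ has no neighbor in the support, and $S_i$ is a direct summand of $F$.
But stable representations are indecomposable.
\end{proof}

\section{Wall-Crossing for Framed Moduli Spaces}
\label{sec:wall}

\noindent
Fix $e$, a primitive vector $z\in\NN^{Q_0}$, and $\theta\in z^\perp$ such that every $0<x\leq e$ with $\theta\cdot x=0$ is a multiple of $z$.
Abbreviate $\fX_e=\fX^\theta_e$ and $\fM_k=\fM^\theta_{kz}$.
Let $X^\pm_e\subset\fX_e$ be the moduli spaces for the nearby weights $\theta^\pm$ with $\pm\theta^\pm\cdot z>0$.
Thus $X_e^+$ (resp.\ $X_e^-$) consists of the points with no subrepresentation (resp.\ quotient) of dimension vector $kz$, $k\geq1$, which vanishes at $\infty$.
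Set
\[c=\langle z,z\rangle,\qquad\nu^+(e)=a\cdot z-\langle z,e\rangle,\qquad\nu^-(e)=b\cdot z-\langle e,z\rangle,\]
and write $\nu^\pm=\nu^\pm(e)$.
Then
\begin{equation}
\label{eq:nu}
\nu^\pm(e-kz)=\nu^\pm+ck,\qquad\nu^+-\nu^-=-m(e)\cdot z.
\end{equation}
For $Z\in\fM_j$ and $F\in\fX_{e-kz}$, the Euler form of $\widetilde Q$ satisfies
\begin{equation}
\label{eq:euler}
\langle Z,F\rangle=-j(\nu^++ck),\qquad\langle F,Z\rangle=-j(\nu^-+ck).
\end{equation}

\subsection{Windows}

Put $\fZ_k=\fM_k\times\fX_{e-kz}$ and let $\sigma_k:\fZ_k\to\fX_e$ be the direct sum map.
The scalar automorphisms of the first summand decompose every complex on $\fZ_k$ into weight spaces, where the tautological bundles on $\fM_k$ have weight one.
For $\cF\in D(\fX_e)$, let $\wt_k(\cF)$ be the finite set of weights of $\sigma_k^*\cF$.
It can be read off from the derived fibers at closed points.

\begin{definition}
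For $u,v\in\RR$, the \emph{window} $\cW_e[u,v]\subset D(\fX_e)$ consists of all $\cF$ such that
\[uk-\tfrac c2k^2\ \leq\ w\ \leq\ vk+\tfrac c2k^2\qquad\text{for all $k\geq1$ and $w\in\wt_k(\cF)$.}\]
For $a=b=0$ we have $\fX_{kz}=\fM_k$, and we define the \emph{quasi-BPS category}
\[\bS^\theta_{kz}(s)=\cW_{kz}[s+ck,s]\subset D(\fM_k).\]
\end{definition}

We allow $u>v$.
The duality $\DD=\mathcal{H}om(-,\cO)$ exchanges $\cW_e[u,v]$ and $\cW_e[-v,-u]$.
As $v$ varies, the window changes only at a discrete set of rational numbers, and we write $v^-$ for a number slightly smaller than $v$.

Comparing a direct summand with its complement shows that $\cG\in\bS^\theta_{kz}(s)$ if and only if $\cG$ has central weight $sk+\frac c2k^2$ and $\wt_j(\cG)\leq sj+\frac c2j^2$ for all $j$.
As $z$ is primitive, some product of powers of the determinants of the tautological bundles has $\wt_j=\{j\}$ for all $j$.
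Tensoring with it gives
\begin{equation}
\label{eq:periodic}
\bS^\theta_{kz}(s)\cong\bS^\theta_{kz}(s+1).
\end{equation}

\begin{lemma}
\label{le:quantization}
For irrational $u$, the restriction $\cW_e[u,u+\nu^\pm]\to D(X^\pm_e)$ is fully faithful.
\end{lemma}
\begin{proof}
The Harder--Narasimhan strata of $\fX_e\setminus X^+_e$ are indexed by the dimension vector $kz$ of the maximal subrepresentation $Z\subset F$ in $\bigsqcup_k\fM_k$.
The $k$-th stratum has center $\fM_k\times X^+_{e-kz}$.
Its normal bundle $\Ext^1(Z,F/Z)$ has weight $-1$, and it has rank $\eta_k=\nu^+k+ck^2$ by \eqref{eq:euler} since $\Hom(Z,F/Z)=0$.
By the quantization theorem \cite{tel,hl}, removing these strata does not change the cohomology of a complex whose weights on the $k$-th center are less than $\eta_k$ in absolute value for every $k$.
For $\cF,\cG$ in the window, this applies to $\DD\cF\otimes\cG$, because their weights lie in an interval of length $\eta_k$ with irrational endpoints.
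The other sign is treated in the same way using quotients.
\end{proof}

\subsection{Shrinking Windows}
\label{sec:shrink}

Let $\fE_k^+$ be the stack of exact sequences $0\to Z\to F\to F'\to0$ with $(Z,F')\in\fZ_k$, and let $\fE_k^-$ be the stack of exact sequences $0\to F'\to F\to Z\to0$.
Both are smooth.
Taking the middle term defines projective maps $p_\pm:\fE^\pm_k\to\fX_e$, and taking the outer terms defines $q_\pm:\fE_k^\pm\to\fZ_k$.
The split sequence gives a section $\iota$ of $q_\pm$ with $p_\pm\iota=\sigma_k$.
Define functors $D(\fZ_k)\to D(\fX_e)$ by
\[\Phi^-_k=p_{-*}\,q_-^*,\qquad\Phi_k^+=\DD\,p_{+*}\,q_+^*\,\DD.\]
For $k\geq1$, the objects $\Phi_k^\pm\cG$ vanish on $X_e^\pm$.

To estimate their weights, fix a sign and write $p,q$ for $p_\pm,q_\pm$.
Let $F=L\oplus F''$ be polystable with $L\in\fM_l$, and let $\lambda:\CC^*\to\operatorname{Aut}(F)$ scale $L$.
The points of the fiber $Y=p^{-1}(F)$ are subrepresentations $A\subset F$.
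Such a point is fixed by $\lambda$ if $A=A_L\oplus A''$ with $A_L\subset L$ and $A''\subset F''$, and then we put
\[\delta^+(A)=\langle A'',L/A_L\rangle,\qquad\delta^-(A)=\langle A_L,F''/A''\rangle.\]
For $\cG\in D(\fZ_k)$, let $w_{\min}(A)$ and $w_{\max}(A)$ be the extreme weights of $\lambda$ on the fiber of $q^*\cG$ at $A$.

\begin{lemma}
\label{le:weights}
The weights of $\lambda$ on the derived fiber $(p_*q^*\cG)|_F$ are at least $\min_A\big(w_{\min}(A)+\delta^+(A)\big)$ and at most $\max_A\big(w_{\max}(A)-\delta^-(A)\big)$, where $A$ runs through the fixed points.

Suppose moreover that $A_0=F''$ lies in $Y$, that $q^*\cG|_{A_0}$ has pure weight $w$, and that $w_{\max}(A)-\delta^-(A)<w$ for all other fixed points.
Then evaluation at $A_0$ identifies the weight $w$ part of $(p_*q^*\cG)|_F$ with $q^*\cG|_{A_0}$.
The same holds for $A_0=L$ if instead $w_{\min}(A)+\delta^+(A)>w$ for all other fixed points.
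\end{lemma}
\begin{proof}
Since $F$ is polystable, the reduced scheme of $Y$ is a disjoint union of products of Grassmannians of multiplicity spaces.
Its dimension at $A$ is that of the tangent space $\Hom(A,F/A)$ of $Y$, so $Y$ is smooth.
It is the zero scheme of a section of $\bigoplus_\alpha\Hom(A_{s(\alpha)},(F/A)_{t(\alpha)})$ on a product of Grassmannians, with excess bundle $E=\Ext^1(A,F/A)$.
The Koszul complex of this section computes the derived fiber of $p$, and its homology sheaves are $\Lambda^iE^\vee$.
Therefore $(p_*q^*\cG)|_F$ is filtered by shifts of $R\Gamma(Y,q^*\cG\otimes\Lambda^iE^\vee)$.

Filter further by local cohomology along the Bia\l ynicki-Birula strata of $Y$.
Up to shifts, the pieces are
\[R\Gamma\big(C,\ q^*\cG\otimes\Lambda^iE^\vee\otimes\Sym^h(N_+^\vee\oplus N_-)\otimes\det N_-\big),\qquad i,h\geq0,\]
where $C$ is a fixed component and $N_\pm$ is the weight $\pm1$ part of its normal bundle.
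Write $E_-$ for the weight $-1$ part of $E|_C$.
The weights of such a piece are at most $w_{\max}+\rk E_--\rk N_-=w_{\max}-\delta^-$.
This is the upper bound.

At $A_0=F''$, both $\Hom(A_0,F/A_0)$ and $E$ have pure weight one.
So $A_0$ is an isolated fixed point with open stratum.
Its piece with $i=h=0$ is the quotient given by evaluation, and its other pieces have weights less than $w$.
This proves the second claim.
The remaining claims follow by replacing $\lambda$ with $\lambda^{-1}$.
\end{proof}

Now fix $u,v$.
For $\cF\in\cW_e[u,v]$, let $\tau_k\cF$ be the summand of $\sigma_k^*\cF$ of the largest permitted weight $vk+\frac c2k^2$.
Let $\cW^{\leq k}\subset\cW_e[u,v]$ be defined by $\tau_l\cF=0$ for all $l>k$.
Thus $\cW^{\leq0}=\cW_e[u,v^-]$, and $\cW^{\leq k}=\cW_e[u,v]$ for large $k$.
Let $\cT_k\subset D(\fZ_k)$ be defined by the weight conditions of $\bS^\theta_{kz}(v)$ on the first factor and those of $\cW_{e-kz}[u,v^-+ck]$ on the second.

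\begin{proposition}
\label{prop:shrink}
Choose a sign and assume $v-u\geq\nu^\pm$.
For $k\geq1$, the functor $\tau_k$ maps $\cW^{\leq k}$ to $\cT_k$, and $\Phi_k^\pm$ is a fully faithful adjoint of it.
Consequently
\[\cW_e[u,v]=\big\langle\,\cW_e[u,v^-],\ \Phi_k^\pm\cT_k\ :\ k\geq1\,\big\rangle.\]
\end{proposition}
\begin{proof}
Let $\cF\in\cW^{\leq k}$ and $(Z,F')\in\fZ_k$.
A summand of $Z$ or of $F'$ is a summand of $Z\oplus F'$.
This gives the conditions for $\tau_k\cF$ on the first factor and the lower bounds on the second.
If $L\in\fM_l$ is a summand of $F'$, apply the strict upper bound for $\cF$ to $Z\oplus L$ and subtract $vk+\frac c2k^2$.
We get the strict upper bound $(v+ck)l+\frac c2l^2$.
Hence $\tau_k\cF\in\cT_k$.

Next let $\cG\in\cT_k$, and apply Lemma~\ref{le:weights} to $\cG$ or $\DD\cG$ according to the sign.
A fixed point $A$ maps to a pair $(Z,F')$ on which $\lambda$ scales a summand of $Z$ of dimension vector $jz$ and a summand of $F'$ of dimension vector $(l-j)z$.
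The weights of $\cG$ there lie between
\[(v+ck)j-\tfrac c2j^2+u(l-j)-\tfrac c2(l-j)^2\qquad\text{and}\qquad vj+\tfrac c2j^2+(v+ck)(l-j)+\tfrac c2(l-j)^2,\]
and the upper bound is strict if $j<l$.
By \eqref{eq:euler}, on $\fE_k^\pm$ we have
\[\delta^\pm(A)=c(k-j)(l-j),\qquad\delta^\mp(A)=-j\big(\nu^\pm+c(k+l-j)\big).\]
For either sign, we obtain bounds for $\Phi_k^\pm\cG$ by adding $\delta^\mp$ to the lower bound above and subtracting $\delta^\pm$ from the upper bound.
The results are
\[ul-\tfrac c2l^2+j(v-u-\nu^\pm)\qquad\text{and}\qquad vl+\tfrac c2l^2.\]
The second is strict unless $j=l$, which forces $l\leq k$.
Hence $\Phi^\pm_k\cG\in\cW^{\leq k}$.
For $l=k$, the only fixed point with $j=l$ is the point $A_0$ of Lemma~\ref{le:weights}.
So the natural maps $\tau_k\Phi_k^-\cG\to\cG$ and $\cG\to\tau_k\Phi_k^+\cG$ induced by $\iota$ are isomorphisms on all closed fibers, and thus isomorphisms.

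It remains to see that these maps come from adjunctions.
The stack $\fE_k^-$ is the quotient of a vector bundle by a parabolic subgroup.
The fibers $V$ of this bundle and the nilradical $\mathfrak u$ consist of linear maps from $Z$ to $F'$, so they have weight $-1$.
For a complex $\cH$ on $\fE^-_k$, the cohomology $R\Gamma(\cH)$ is filtered by shifts of $R\Gamma(\fZ_k,\iota^*\cH\otimes\Sym^iV^\vee\otimes\Lambda^h\mathfrak u^\vee)$, and only weight zero contributes.
If $\iota^*\cH$ has non-negative weights, it follows that $R\Gamma(\cH)=R\Gamma(\iota^*\cH)$.
For $\cH=p_-^*\DD\cF\otimes q_-^*\cG$ this reads $\Hom(\cF,\Phi^-_k\cG)=\Hom(\tau_k\cF,\cG)$.
On $\fE_k^+$ the weights are reversed, and $\cH=p_+^*\cF\otimes q_+^*\DD\cG$ gives $\Hom(\Phi_k^+\cG,\cF)=\Hom(\cG,\tau_k\cF)$.

A functor with a fully faithful adjoint splits its source into its kernel and the image of the adjoint.
The kernel of $\tau_k$ on $\cW^{\leq k}$ is $\cW^{\leq k-1}$, which gives the last claim.
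\end{proof}

\begin{corollary}
\label{cor:windows}
The following hold for either sign.
\begin{enumerate}
\item For irrational $u$, restriction is an equivalence $\cW_e[u,u+\nu^\pm]\cong D(X_e^\pm)$.
\item If $v-u>\nu^\pm$, then $\cT_k=\bS^\theta_{kz}(v)\otimes\cW_{e-kz}[u,v^-+ck]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose $v-u\geq\nu^\pm$, $u'\leq u$ and $v\leq v'$.
Taking cones of the adjunction maps of Proposition~\ref{prop:shrink}, we can lower $v'$ to $v$ in finitely many steps.
Conjugating by $\DD$, we can then raise $u'$ to $u$.
This gives a functor $\pi:\cW_e[u',v']\to\cW_e[u,v]$ which is the identity on $\cW_e[u,v]$ and does not change restrictions to $X^\pm_e$.
Every object of $D(X_e^\pm)$ extends to $\fX_e$, and the extension lies in some window.
Together with Lemma~\ref{le:quantization}, this proves (1).

The arguments of this subsection are unchanged if all stacks are multiplied by a further smooth quotient stack, and then $\pi$ commutes with external products.
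Any $\cG\in\cT_k$ lies in the thick subcategory generated by finitely many external products $\cG_i\boxtimes\cF_i$, since $\fZ_k$ is the quotient of a quasi-affine variety by a product of reductive groups.
By \eqref{eq:nu}, both windows in (2) are wide enough to admit a functor $\pi$.
Apply these on the two factors in turn.
This fixes $\cG$ and replaces the generators by $\pi\cG_i\boxtimes\pi\cF_i$.
Now (2) follows from the K\"unneth formula.
\end{proof}

\begin{theorem}
\label{thm:wall}
Put $r=|m(e)\cdot z|$.
If $m(e)\cdot z\leq0$, then
\[D(X^+_e)=\big\langle\,\bS^\theta_{k_1z}(s_1)\otimes\cdots\otimes\bS^\theta_{k_hz}(s_h)\otimes D\big(X^-_{e-(k_1+\cdots+k_h)z}\big)\,\big\rangle,\]
where the components are indexed by all $h\geq0$ and all sequences with
\begin{equation}
\label{eq:labels}
k_i\geq1,\qquad r>s_1>\cdots>s_h\geq0,\qquad s_ik_i+\tfrac c2k_i^2\in\ZZ.
\end{equation}
If $m(e)\cdot z\geq0$, the same holds with $X^+$ and $X^-$ interchanged.
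\end{theorem}
\begin{proof}
In the first case $\nu^+=\nu^-+r$.
Take an irrational $u<0$ close to zero, and for $e'\in e-\NN z$ put $\cC_{e'}(s)=\cW_{e'}[u,\nu^-(e')+s]$.
By Corollary~\ref{cor:windows}, we have $\cC_e(u+r)=D(X^+_e)$ and $\cC_{e'}(u)=D(X^-_{e'})$.
For $s>u$, Proposition~\ref{prop:shrink} and Corollary~\ref{cor:windows}, together with \eqref{eq:nu} and \eqref{eq:periodic}, give
\[\cC_{e'}(s)=\big\langle\,\cC_{e'}(s^-),\ \bS^\theta_{kz}(s)\otimes\cC_{e'-kz}(s^-)\ :\ k\geq1\,\big\rangle.\]
Now decrease $s$ from $u+r$ to $u$.
The second case is the same with the signs interchanged.
\end{proof}

\begin{corollary}
\label{cor:models}
The categories $\bS^\theta_{kz}(s)$ are smooth and proper.
If $a=0$ and $r=b\cdot z>0$, then, in all degrees $k$ with $kz\leq e$,
\[\sum_k\chi(X^-_{kz})\,y^k=f_\theta(y)^r,\qquad\text{where}\quad f_\theta(y)=\prod_{0\leq s<1}\Big(1+\sum_{k\geq1}\chi\big(\bS^\theta_{kz}(s)\big)y^k\Big).\]
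\end{corollary}
\begin{proof}
For this framing, $X^+_{kz}$ is empty for $k\geq1$, and $X^-_{kz}$ is the smooth projective framed moduli space of \cite{er}.
By Theorem~\ref{thm:wall} and \eqref{eq:periodic}, each $\bS^\theta_{kz}(s)$ is a semiorthogonal component of $D(X^-_{kz})$.
This gives the first claim, and the second follows by applying $\chi$.
\end{proof}

\subsection{Broken Lines}

We now let the wall vary.
Our broken lines are those of \cite{ghkk}, traversed backwards and labeled at each bend.

\begin{definition}
\label{def:line}
A \emph{broken line} $\ell$ of type $e$ starting at $\theta_0$ is a path $[0,\infty)\to\RR^{Q_0}$ from $\theta_0$ with finitely many linear pieces, together with the following data.
\begin{enumerate}
\item The successive pieces carry dimension vectors $e=e^{(0)}>e^{(1)}>\cdots>e^{(N)}\geq0$, and the $i$-th piece has velocity $m(e^{(i)})$.
\item At the $i$-th bend $\theta_i$, we have $e^{(i-1)}-e^{(i)}=kz$ with $z$ primitive, $\theta_i\cdot z=0$ and $r=|m(e^{(i)})\cdot z|>0$.
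The bend is labeled by a sequence as in \eqref{eq:labels} with $k_1+\cdots+k_h=k$.
\end{enumerate}
The \emph{terminal vector} of $\ell$ is $t(\ell)=e^{(N)}$.
The category $\bS_\ell$ is the tensor product of all $\bS^{\theta_i}_{k_jz}(s_j)$, taken over all bends and all entries of their labels.
\end{definition}

We always assume that $\theta_0$ lies in an $e$-chamber and that no broken line meets $x^\perp\cap y^\perp$ for non-proportional $0<x,y\leq e$.
This excludes only finitely many hyperplanes.
Indeed, once the $e^{(i)}$ are fixed, the line containing the $i$-th piece is a point of $\RR^{Q_0}/\RR m(e^{(i)})$ which depends linearly and surjectively on $\theta_0$.

Any two attractor chambers for $e$ are connected through walls containing $m(e)$.
There $r=0$, and Theorem~\ref{thm:wall} is an equivalence.
So the category $D(X_e^\att)$ does not depend on the attractor chamber used to define $X_e^\att$.

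\begin{theorem}
\label{thm:flow}
There is a semiorthogonal decomposition
\[D(X^{\theta_0}_e)=\big\langle\,\bS_\ell\otimes D(X^\att_{t(\ell)})\ :\ \ell\text{ a broken line of type $e$ starting at }\theta_0\,\big\rangle.\]
\end{theorem}
\begin{proof}
Follow the ray from $\theta_0$ in the direction $m(e)$.
It crosses finitely many walls and ends in an attractor chamber.
At a wall $z^\perp$, it passes from $\theta^+$ to $\theta^-$ if $m(e)\cdot z<0$, and from $\theta^-$ to $\theta^+$ if $m(e)\cdot z>0$.
In both cases Theorem~\ref{thm:wall} decomposes the category before the wall in terms of the categories after it.
For the component with $h=0$ we continue along the ray.
Each other component corresponds to a labeled bend.
Since $m(e-kz)\cdot z=m(e)\cdot z$, the new direction also points across the wall, and we conclude by induction on $e$.
\end{proof}

\section{Quiver Grassmannians}
\label{sec:QG}

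\noindent
Let $M$ be a representation of $Q$ of dimension vector $d$.
We call $M$ \emph{general} if each scheme $\Gr_e(M)$ is empty or smooth of dimension $\langle e,d-e\rangle$.
By generic smoothness of the universal quiver Grassmannian, this holds on a dense open subset of the representation space.
In particular, it holds for rigid $M$.

Choose a minimal injective resolution
\[0\longrightarrow M\longrightarrow I^0\stackrel{f}{\longrightarrow}I^1\longrightarrow0,\qquad I^0=\bigoplus_iI_i^{a_i},\quad I^1=\bigoplus_iI_i^{b_i},\]
and use $a,b$ as the framing.
Then $g\cdot x=-\langle x,d\rangle$.
A framed representation is a triple $(U,\phi,\psi)$ with $U$ a representation of $Q$, $\phi\in\Hom(U,I^0)$ and $\psi\in\Hom(U,I^1)^*$.
Since $\Hom(I_j,I_i)$ has a basis of paths from $i$ to $j$, we can identify $\Hom(I^0,I^1)$ with the span of the cycles of $\widetilde Q$ passing exactly once through $\infty$.
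Write $W_h$ for the potential corresponding to $h\in\Hom(I^0,I^1)$.
As a function on framed representations, $W_h(U,\phi,\psi)=\psi(h\circ\phi)$.
We set $W=W_f$.

\subsection{Matrix Factorizations}

Let $T=\CC^*$ act by scaling $\psi$, and put $\cR=D([\mathbb A^1/T])$.
The function $W$ makes the categories $D([\fX_e^\theta/T])$ linear over $\cR$.

\begin{lemma}
\label{le:linear}
Theorems~\ref{thm:wall} and~\ref{thm:flow} remain true, as statements about $\cR$-linear categories, if each framed moduli space $X$ is replaced by $[X/T]$.
Here $\cR$ acts on each component through its last factor.
\end{lemma}
\begin{proof}
Let $T$ act trivially on $\fM_k$, and define windows after forgetting the action.
The maps $\sigma_k,p_\pm,q_\pm,\iota$ are equivariant, and invertibility of a morphism can be tested non-equivariantly.
So the proofs of Section~\ref{sec:wall} apply.
The windows are stable under $\cR$, which is generated by the characters of $T$.
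Finally, $W$ takes the same value on $F'$ and on any extension of $F'$ and $Z$ in either order.
Hence all the maps above lie over $[\mathbb A^1/T]$.
\end{proof}

For an $\cR$-linear category $\cC$, consider the category of modules in $\cC$ over the algebra $\cO_{\{0\}}\in\cR$.
Let $\MF(\cC)$ be its quotient by the thick subcategory generated by the induced modules.
For $\cC=D([X/T])$ with $X$ smooth, this is the graded singularity category of the derived zero fiber of $W$, that is, the category of graded matrix factorizations.
We denote it by $\MF(X)$.
It vanishes if $W$ has no critical point on $X$, and $\MF(\mathrm{pt})=D(\mathrm{pt})$.

The projection functors of an $\cR$-linear semiorthogonal decomposition act on modules and preserve induced modules.
Hence $\MF$ preserves such decompositions.
If $\bS$ is smooth and proper, then $\bS\otimes-=\mathrm{Fun}(\bS^{op},-)$ commutes both with taking modules and with quotients.
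Hence $\MF(\bS\otimes\cC)=\bS\otimes\MF(\cC)$.

\begin{definition}
The \emph{residual categories} of $M$ are $\cA_e(M)=\MF(X^\att_e)$.
\end{definition}

Applying $\MF$ to Lemma~\ref{le:linear}, we obtain for any generic starting point $\theta_0$ a decomposition
\begin{equation}
\label{eq:mf}
\MF(X^{\theta_0}_e)=\big\langle\,\bS_\ell\otimes\cA_{t(\ell)}(M)\,\big\rangle.
\end{equation}
From now on, unless stated otherwise, $\theta_0$ is a generic point with positive coordinates.

\begin{theorem}
\label{thm:general}
For general $M$, the categories $\cA_x(M)$ are smooth and proper, and
\[D\big(\Gr_e(M)\big)=\big\langle\,\bS_\ell\otimes\cA_{t(\ell)}(M)\ :\ \ell\text{ a broken line of type }e\,\big\rangle.\]
\end{theorem}
\begin{proof}
A triple $(U,\phi,\psi)$ is $\theta_0$-stable exactly when $\phi$ is injective.
So $X^{\theta_0}_e$ is the total space of the dual of the vector bundle $\cE=\Hom(U,I^1)$ over $\Gr_e(I^0)$, and $W$ is the pairing with the section $f\circ\phi$ of $\cE$.
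The zero scheme of this section is $\Gr_e(M)$.
The base is smooth of dimension $\langle e,\udim I^0-e\rangle$ and $\cE$ has rank $\langle e,\udim I^1\rangle$, so the section is regular.
Isik's theorem \cite{isik} identifies the derived category of the zero scheme of a regular section with the graded singularity category of the associated function on the dual bundle.
Thus $D(\Gr_e(M))\cong\MF(X_e^{\theta_0})$, and we apply \eqref{eq:mf}.
The line without bends exhibits $\cA_e(M)$ as a semiorthogonal component of $D(\Gr_e(M))$, so it is smooth and proper.
\end{proof}

\subsection{Rigid Representations}

Assume that $\Ext^1(M,M)=0$.
We use the theory of quivers with potentials from \cite{dwz1}.
Recall that a quiver with potential is \emph{rigid} if every cycle is cyclically equivalent to an element of the Jacobian ideal.
Rigidity is preserved by mutation, and a reduced rigid quiver with potential has no $2$-cycles.
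Thus it can be mutated indefinitely, and its quiver changes by the usual mutation rule.
The critical points of $W$ are the framed representations annihilated by all cyclic derivatives of $W$.

\begin{lemma}
\label{le:cycles}
Every cycle at $\infty$ lies in the ideal generated by the derivatives of $W$ with respect to the arrows at $\infty$.
In particular, $(\widetilde Q,W)$ is reduced and rigid, and all critical points of $W$ are nilpotent representations.
\end{lemma}
\begin{proof}
We have $\Ext^1(M,M)=\Hom(I^0,I^1)/\big(f\End(I^0)+\End(I^1)f\big)$.
So a cycle passing once through $\infty$ has the form $W_{fh_0}+W_{h_1f}$.
The first term is a combination of products of paths with the derivatives of $W$ along arrows ending at $\infty$.
The second is such a combination for the arrows starting at $\infty$.
This proves the first claim.
All cycles pass through $\infty$ since $Q$ is acyclic, and $W$ has no quadratic terms since the resolution is minimal.
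\end{proof}

\begin{lemma}
\label{le:gvector}
There is a sequence of mutations at vertices of $Q$ after which $\infty$ is a source.
\end{lemma}
\begin{proof}
The exchange matrix of $\widetilde Q$ is obtained from $B$ by adding the column $B_{i\infty}=g_i$ and the corresponding row.
By \cite{ck}, the cluster character of $M$ is a cluster monomial, and its $\mathbf g$-vector is $g$.
By \cite[Theorem 1.7]{dwz2}, a mutation of the initial seed at $k$ changes the $\mathbf g$-vector of a cluster monomial by
\[g_k'=-g_k,\qquad g_i'=g_i+\max(B_{ik},0)\,g_k-B_{ik}\min(g_k,0)\quad(i\neq k).\]
This is the mutation rule for the added column.
In a seed containing the cluster monomial, its $\mathbf g$-vector is non-negative, which means that no arrow ends at $\infty$.
\end{proof}

The next lemma uses the reflection functors for quivers with potentials, whose effect on stability is studied in \cite{mou}.
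We include the argument.

\begin{lemma}
\label{le:mutation}
Consider a quiver with potential without loops and $2$-cycles, and two distinct vertices $k$ and $\infty$.
Suppose that it has a nilpotent attracting representation $F$ with $\dim F_\infty=1$ and $F\neq S_\infty$.
Then so does its mutation at $k$.
\end{lemma}
\begin{proof}
Let $F$ be $\theta$-stable.
Perturbing $\theta$ and adding a large multiple of $\kappa_F$, we may assume that $\theta_k\neq0$ and $\theta_k(\kappa_F)_k\geq0$.
Passing to the dual representation of the opposite quiver if necessary, we may assume $\theta_k>0$.

As in \cite[Section 10]{dwz1}, we have maps
\[F_\rin\stackrel{\alpha}{\longrightarrow}F_k\stackrel{\beta}{\longrightarrow}F_\rout\stackrel{\gamma}{\longrightarrow}F_\rin,\qquad\alpha\gamma=0,\quad\gamma\beta=0,\]
where $\alpha,\beta$ collect the arrows at $k$ and $\gamma$ collects the derivatives of the potential along paths of length two through $k$.
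Since $\theta_k>0$, the map $\beta$ is injective.
Define a representation $F'$ of the premutated quiver by replacing $F_k$ with $\coker\beta$.
The composite arrows act by $\beta\alpha$, and the reversed arrows act by the projection $\beta^\star:F_\rout\to F'_k$ and by the map $\alpha^\star:F_k'\to F_\rin$ induced by $-\gamma$.
The new relations are $\gamma+\alpha^\star\beta^\star=0$, $\beta^\star\beta\alpha=0$ and $\beta\alpha\alpha^\star=0$, and they hold.
The first shows that long paths act on $F'$ through long paths on $F$, so $F'$ is nilpotent.

Let $\rho$ be the involution on dimension vectors which replaces $x_k$ by $x_\rout-x_k$.
Then $\udim F'=\rho(\udim F)$.
The involution $\rho$ identifies the antisymmetrized Euler forms of the two quivers, so $\kappa_{F'}=\kappa_F\circ\rho$.
A subrepresentation $G'\subset F'$ determines $G\subset F$, with $G_i=G_i'$ for $i\neq k$ and $G_k=\beta^{-1}(G_\rout)$.
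Since $G'_k\supset\beta^\star(G_\rout)$, the number $h=\dim G'_k-\dim G_\rout+\dim G_k$ is non-negative.
For $\xi=\theta$ and for $\xi=\kappa_F$ we get
\[\xi\cdot\rho(\udim G')=\xi\cdot\udim G-h\,\xi_k\leq0.\]
For $\xi=\theta$, equality forces $h=0$ and $G\in\{0,F\}$, that is $G'\in\{0,F'\}$.
Hence $F'$ is attracting.
Passing to the reduced part changes neither the category of representations nor the antisymmetrized Euler form.

Finally, suppose $F'=S_\infty$.
Then $F$ is supported on $\{k,\infty\}$ and $\dim F_k=\dim F_\rout\leq\dim F_\rin$.
As there are no $2$-cycles, one of $F_\rin$ and $F_\rout$ is zero.
So $F=S_\infty$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:rigid}
If $M$ is rigid, then $\cA_x(M)=0$ for all $x\neq0$.
Hence
\[D\big(\Gr_e(M)\big)=\big\langle\,\bS_\ell\ :\ \ell\text{ a broken line of type $e$ with }t(\ell)=0\,\big\rangle.\]
\end{theorem}
\begin{proof}
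Suppose $W$ has a critical point on $X_x^\att$ with $x\neq0$.
By Lemma~\ref{le:cycles}, it is a nilpotent attracting representation of $(\widetilde Q,W)$, and it differs from $S_\infty$.
Apply Lemma~\ref{le:mutation} along the sequence of Lemma~\ref{le:gvector}.
We obtain an attracting representation different from $S_\infty$ whose support has the source $\infty$.
This contradicts Lemma~\ref{le:source}.
So there is no critical point and $\MF(X_x^\att)=0$.
\end{proof}

\subsection{Exceptional Collections}

Call a dimension vector $x$ \emph{tame} if the full subquiver on the vertices with $x_i\geq2$ is a disjoint union of Dynkin and extended Dynkin quivers.
We regard the zero category as having a full exceptional collection.

\begin{proposition}
\label{prop:bps}
If $\langle z,z\rangle>0$ or if $kz$ is tame, then $\bS^\theta_{kz}(s)$ has a full exceptional collection.
\end{proposition}
\begin{proof}
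We may assume that the category is nonzero.
Suppose $\langle z,z\rangle>0$.
A stable representation $Z$ of dimension vector $jz$ satisfies $j^2\langle z,z\rangle=1-\dim\Ext^1(Z,Z)$.
So $j=\langle z,z\rangle=1$, and $Z$ is exceptional and unique.
Thus $\fM_k=B\GL_k$.
The weights $(w_1,\dots,w_k)$ occurring in the window satisfy $w_i\leq s+\frac12$ and $\sum w_i=sk+\frac12k^2$.
This forces $k=1$, and the category is $D(\mathrm{pt})$.

Now let $kz$ be tame with $\langle z,z\rangle\leq0$.
We use induction on the total dimension, for all acyclic quivers at once.
Suppose first that $kz$ has an entry equal to one, at a vertex $v$.
Then $k=1$, and our category is the derived category of the fine moduli space.
Regarding $v$ as the vertex $\infty$, this is a framed moduli space for $Q\setminus\{v\}$, and we apply Theorem~\ref{thm:flow}.
As $Q$ is acyclic, Lemma~\ref{le:source} shows that $X^\att_x$ is empty for $x\neq0$.
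So all components are tensor products of quasi-BPS categories of smaller tame dimension vectors, and the induction applies.

Otherwise $kz$ is supported on a union of Dynkin and extended Dynkin quivers.
Stable representations are bricks, so $z$ is the minimal imaginary root of one component, and all stable factors of points of $\fM_k$ have dimension vector $z$.
The moduli space of these factors is a smooth projective unirational curve, hence $\PP^1$.
The good quotient of $\fM_k$ is normal and receives a bijective map from $\Sym^k\PP^1=\PP^k$, so it is $\PP^k$.
At a closed point, the window conditions on the weights of the stabilizer read $w_i\leq s$ and $\sum w_i=sk$.
So $s$ is an integer, and by \eqref{eq:periodic} we may take $s=0$.
The window then consists of the complexes on whose closed fibers the stabilizers act trivially.
These are exactly the pullbacks of perfect complexes from the good quotient \cite{nev}, so the category is $D(\PP^k)$.
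\end{proof}

Let $K(n)$ be the quiver with $n\geq2$ arrows $2\to1$.

\begin{theorem}
\label{thm:fec}
Let $M$ be rigid of dimension vector $d$.
Then $D(\Gr_e(M))$ has a full exceptional collection in each of the following cases:
\begin{enumerate}
\item $e$ or $d-e$ is tame, for instance if $Q$ is Dynkin or extended Dynkin;
\item $Q=K(n)$, $M$ is preprojective, and $ne_2<d_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $e$ is tame, so is every $x\leq e$.
Thus (1) follows from Theorem~\ref{thm:rigid}, Proposition~\ref{prop:bps} and the duality $\Gr_e(M)\cong\Gr_{d-e}(M^*)$.

In (2) we have $g=(-d_1,nd_1-d_2)$ and $Bx=(nx_2,-nx_1)$, so that $\det(\theta,Bx)=-n\,\theta\cdot x$.
It follows that the determinant of position and velocity is constant along a broken line.
The first coordinate $ne_2-d_1$ of $m(e)$ is negative.
So if we choose $\theta_0$ close to $(0,1)$, this determinant is positive, and all broken lines turn counterclockwise around the origin.

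Let $t(\ell)=0$ and $\bS_\ell\neq0$.
We claim that $\ell$ never reaches the ray $\RR_{>0}g$.
Otherwise, let $\theta$ be a point of $\ell$ just before it first does so, and let $e'$ be the dimension vector there.
Then $0<\det(g,m(e'))=n\langle e',d\rangle$.
Applying \eqref{eq:mf} to the rest of $\ell$ shows that $\MF(X^\theta_{e'})\neq0$.
So there is a $g$-semistable critical point $F=(U,\phi,\psi)$ of dimension vector $e'$.
As $\langle e',d\rangle>0$, there is a nonzero map $\phi':U\to M$.
The derivatives of $W$ along the arrows at $\infty$ also vanish on $(U,\phi',\psi)$: those along the arrows starting at $\infty$ say $f\circ\phi'=0$, and the others do not involve $\phi'$.
By Lemma~\ref{le:cycles}, all cycles at $\infty$ act as zero on $(U,\phi',\psi)$.
This means that the arrows starting at $\infty$ land in $\ker\phi'$, so $C=\phi'(U)$ is a quotient of $F$.
Since $C\subset M$ and $M$ is rigid, we have $\Ext^1(C,M)=0$.
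Hence $g\cdot\udim C=-\dim\Hom(C,M)<0$, which contradicts semistability.

So at each bend of $\ell$, the vector $z$ lies in the cone spanned by $(1,0)$ and $(nd_1-d_2,d_1)$.
The latter is again the dimension vector of a preprojective representation, hence $\langle z,z\rangle>0$.
We conclude by Theorem~\ref{thm:rigid} and Proposition~\ref{prop:bps}.
\end{proof}

For the preprojective $P_m$ of \cite{rw}, with dimension vector $(u_m,u_{m-1})$, the condition in (2) reads $e_2<u_{m-1}-u_{m-2}/n$.
By duality there is a corresponding statement for preinjective representations.

\section{Combinatorial Descriptions of the Components}
\label{sec:comb}

\noindent
In this section, we compare the Euler characteristics of the components with the two known positive formulas for cluster variables.
Throughout, $M$ is a general representation of dimension vector $d$.

\subsection{Theta Functions}

The cluster character of $M$, with principal coefficients, is
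\[X_M=\sum_e\chi\big(\Gr_e(M)\big)\,\mathbf x^{m(e)}\mathbf y^e.\]
Put $\hat{\mathbf y}^z=\mathbf x^{Bz}\mathbf y^z$.
The cluster scattering diagram of \cite{ghkk} assigns to a general point of each hyperplane $z^\perp$ a power series in $\hat{\mathbf y}^z$, its wall function.
For $p\in\ZZ^{Q_0}$, the theta function $\vartheta_p$ is a sum over paths which come from infinity carrying the monomial $\mathbf x^p$ and end at $\theta_0$.
A piece whose monomial has $\mathbf x$-exponent $m$ has velocity $-m$.
When it crosses $z^\perp$, its monomial is multiplied by a term of the $|m\cdot z|$-th power of the wall function.
Each path contributes its final monomial.

Bridgeland \cite{bri} proved that, for acyclic $Q$ and $b\in\NN^{Q_0}$, the $(b\cdot z)$-th power of the wall function at $\theta$ is the generating series of the Euler characteristics of the framed moduli spaces $X^-_{kz}$ of Corollary~\ref{cor:models}.
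By that corollary, the wall function is $f_\theta(\hat{\mathbf y}^z)$.

\begin{theorem}
\label{thm:theta}
For $0\leq x\leq e$, the coefficient of $\mathbf x^{m(e)}\mathbf y^{e-x}$ in $\vartheta_{m(x)}$ is the sum of $\chi(\bS_\ell)$ over all broken lines of type $e$ with $t(\ell)=x$.
Consequently
\[X_M=\sum_{0\leq x\leq d}\chi\big(\cA_x(M)\big)\,\mathbf y^x\,\vartheta_{m(x)}.\]
\end{theorem}
\begin{proof}
Forgetting labels and reversing the direction turns our broken lines into the paths above.
At a bend with dimension vector $kz$, the sum of $\prod_j\chi(\bS^\theta_{k_jz}(s_j))$ over all labels \eqref{eq:labels} is the coefficient of $y^k$ in $f_\theta(y)^r$, by \eqref{eq:periodic}.
This proves the first claim.
The second follows by applying $\chi$ to Theorem~\ref{thm:general}, noting that $\cA_x(M)=0$ whenever $\Gr_x(M)$ is empty.
\end{proof}

For rigid $M$, the resulting identity $X_M=\vartheta_g$ is known from \cite{ck,ghkk}.
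Theorem~\ref{thm:rigid} lifts it to derived categories, one broken line at a time.

\subsection{Compatible Pairs}

Let $Q=K(n)$, so that $m(e)=\big(ne_2-d_1,\,n(d_1-e_1)-d_2\big)$.
Lee, Li and Zelevinsky \cite{llz} express the greedy element with denominator vector $d$ as
\[x[d_1,d_2]=x_1^{-d_1}x_2^{-d_2}\sum_{(S_H,S_V)}x_1^{n|S_V|}x_2^{n|S_H|}.\]
The sum runs over the compatible pairs of sets of horizontal and vertical edges in the maximal Dyck path from $(0,0)$ to $(d_1,d_2)$.
When $d$ is preprojective, these pairs label the cells of \cite{rw}.
The following holds for every $d$.

\begin{corollary}
\label{cor:pairs}
The components of $D(\Gr_e(M))$ with $t(\ell)=0$ have total Euler characteristic equal to the number of compatible pairs with $|S_H|=d_1-e_1$ and $|S_V|=e_2$.
In Theorem~\ref{thm:fec}(2), this number is the length of the full exceptional collection.
\end{corollary}
\begin{proof}
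By \cite{haiku}, the theta function $\vartheta_g$ specializes to $x[d_1,d_2]$ at $\mathbf y=1$.
Now apply Theorem~\ref{thm:theta}.
\end{proof}

\begin{example}
Take $n=3$ and $e=(2,1)$.
For $d=(3,3)$, the variety $\Gr_e(M)$ is a plane cubic.
Here $m(e)=0$, so the only broken line is constant.
The whole derived category is residual, and there are no compatible pairs of the required size.

For $d=(3,4)$, the variety $\Gr_e(M)$ is a cubic surface and $m(e)=(0,-1)$.
Apart from the straight line, only one path gives nonzero components.
It bends at $(0,1)^\perp$ with $r=1$, continues with velocity $m(2,0)=(-3,-1)$, and bends at $(1,0)^\perp$ with $k=2$ and $r=3$.
Its labels give $\binom32=3$ exceptional objects, matching the three compatible pairs.
The residual category has Euler characteristic $9-3=6$.
\end{example}

For arbitrary wild quivers, we have not been able to decompose the quasi-BPS categories further.
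By Theorem~\ref{thm:rigid}, the second part of the following conjecture is a consequence of the first.

\begin{conjecture}
For an acyclic quiver, all categories $\bS^\theta_{kz}(s)$ have full exceptional collections, and so do the derived categories of all quiver Grassmannians of rigid representations.
\end{conjecture}

\end{document}
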